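\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\Ob}{\mathcal O}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal Gevrey hypoellipticity\\ of kinetic Fokker--Planck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal local Gevrey regularity for kinetic Fokker--Planck operators with variable coefficients. If the coefficients are Gevrey of order $s\geq1$, the optimal exponent is $\max\{s,3-1/s\}$ in dimension $d\geq2$ and $\max\{s,2\}$ in dimension one. The known condition $s\geq3$ for $G^s$-hypoellipticity is thereby replaced by the sharp conditions $s\geq(3+\sqrt5)/2$ and $s\geq2$, respectively. We also find the optimal exponent for Kolmogorov operators of any step with analytic coefficients. The main estimate uses the time-average operator of Cao, Li and Xu on many short time intervals, whose length is fitted to the order of differentiation and to the regularity of the coefficients.
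\end{abstract}

\tableofcontents

\section{Introduction and main results}

H\"ormander's bracket condition \cite{H67} gives hypoellipticity in $C^\infty$. In the finer Gevrey scale the picture is less complete. Derridj and Zuily \cite{DZ} showed that H\"ormander operators are hypoelliptic in the Gevrey classes of sufficiently large order, and the example of Baouendi and Goulaouic \cite{BG} shows that some restriction on the order is unavoidable. Finding the exact threshold is a classical problem, and the answer depends on more than the length of the brackets; see \cite{Ch,BT,ABM}. These sharp results concern sums of squares. In this paper we solve the problem for the basic operator whose regularity comes from the drift.

For $(t,x,v)$ in an open set $\Omega\subset\R\times\R^d\times\R^d$, the kinetic Fokker--Planck operator is
\begin{equation}\label{FP}
P=\partial_t+v\cdot\nabla_x-\nabla_v\cdot(a\nabla_v)+b\cdot\nabla_v+c .
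\end{equation}
The coefficients $a,b,c$ are real smooth functions of $(t,x,v)$, and the matrix $a$ is symmetric and positive definite. A function $u$ belongs to $G^\sigma(\Omega)$, $\sigma\geq1$, if $|\partial^\beta u|\leq C^{|\beta|+1}\beta!^\sigma$ on each compact set. We call $P$ \emph{$G^\sigma$-hypoelliptic} if, on every open subset of $\Omega$, each distribution $u$ with $Pu\in G^\sigma$ belongs to $G^\sigma$.

The general theory of \cite{DZ,Du} applies to \eqref{FP} when the order is large. The closest earlier result is due to H.~Chen, W.-X.~Li and C.-J.~Xu \cite{ChLX1}, who proved that the Fokker--Planck operator with $G^s$ coefficients is $G^s$-hypoelliptic for $s\geq3$; see \cite{ChLX2} for fractional diffusions. The number $3$ arises from iterating a subelliptic estimate which gains one third of a derivative in $x$. For constant coefficients, on the other hand, the exponent $2$ can be read from Kolmogorov's explicit kernel. To our knowledge, $3$ has remained the best exponent for general variable coefficients, even analytic ones, and its optimality has not been decided.

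Much more is known for the Cauchy problem, in which the equation holds for all velocities. Morimoto and Xu \cite{MX} obtained ultra-analytic smoothing for model equations. Cao, Li and Xu \cite{CLX} proved analytic smoothing for the Landau equation with hard potentials by introducing the time-average operator
\begin{equation}\label{CLXop}
-\int_0^t(\partial_{v_1}+r\partial_{x_1})^2\,dr .
\end{equation}
This operator vanishes at $t=0$, controls the derivative in $x_1$ at later times, and has a commutator with the transport which involves only velocity derivatives. For related results on the Boltzmann equation we refer to \cite{JLC,HJL,LLW}. Loher, Mooney and Mouhot \cite{LMM} recently obtained Gevrey regularity in position for certain equations with measurable coefficients. The local problem differs from the Cauchy problem because high frequencies can enter through the boundary of the velocity domain.

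Our main result is the following.

\begin{theorem}\label{thm:main}
For $s\geq1$ put
\[
\sigma(s,d)=\max\{s,2\}\ \text{ if } d=1,\qquad
\sigma(s,d)=\max\Big\{s,\,3-\frac1s\Big\}\ \text{ if } d\geq2 .
\]
Every operator \eqref{FP} with $G^s$ coefficients is $G^\sigma$-hypoelliptic for all $\sigma\geq\sigma(s,d)$. There is an operator \eqref{FP} with $G^s$ coefficients which is not $G^\sigma$-hypoelliptic for any $\sigma<\sigma(s,d)$.

In particular, all operators \eqref{FP} with $G^s$ coefficients are $G^s$-hypoelliptic if and only if $s\geq2$ when $d=1$, and if and only if $s\geq(3+\sqrt5)/2$ when $d\geq2$.
\end{theorem}

The method applies to Kolmogorov operators of any step, in the block form of \cite{LP}. Let $m\geq1$, write $x=(x^0,\dots,x^m)\in E=\R^{d_0}\times\dots\times\R^{d_m}$, and put $v=x^0$. Define $B:E\to E$ by $(Bx)^0=0$ and $(Bx)^j=B_jx^{j-1}$, where $B_j$ is a $d_j\times d_{j-1}$ matrix of rank $d_j\geq 1$. With coefficients as above, consider
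\begin{equation}\label{Kol}
P=T-\nabla_v\cdot(a\nabla_v)+b\cdot\nabla_v+c,\qquad T=\partial_t+Bx\cdot\nabla .
\end{equation}
The operator \eqref{FP} corresponds to $m=1$ and $B_1=I$. For $\bs=(\sigma_*,\sigma_0,\dots,\sigma_m)$ and $\partial^\beta=\partial_t^{\beta_*}\partial_{x^0}^{\beta_0}\cdots\partial_{x^m}^{\beta_m}$, set $\bs\cdot\beta=\sigma_*\beta_*+\sum_j\sigma_j|\beta_j|$. The anisotropic class $G^{\bs}$ is defined by the local bounds
\begin{equation}\label{aniso}
|\partial^\beta u|\leq C^{|\beta|+1}|\beta|^{\bs\cdot\beta}.
\end{equation}
Up to a change of $C$, the last factor may be replaced by $\beta_*!^{\sigma_*}\prod_j\beta_j!^{\sigma_j}$.

\begin{theorem}\label{thm:reg}
Let the coefficients of \eqref{Kol} belong to $G^s(\Omega)$, $s\geq1$, and suppose
\begin{equation}\label{adm}
\sigma_j\geq\max\Big\{s,\,1+j\Big(2-\frac1s\Big)\Big\}\ \ (0\leq j\leq m),\qquad
\sigma_j\leq\sigma_{j-1}+1\ \ (1\leq j\leq m),\qquad \sigma_*\geq\max_j\sigma_j .
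\end{equation}
If $u\in\mathcal D'(\Omega)$ and $Pu\in G^{\bs}(\Omega)$, then $u\in G^{\bs}(\Omega)$. In particular, $P$ is $G^\sigma$-hypoelliptic for all $\sigma\geq\max\{s,\,2m+1-m/s\}$.
\end{theorem}

\begin{theorem}\label{thm:opt}
\textup{(i)} No operator \eqref{Kol} is $G^\sigma$-hypoelliptic for any $\sigma<m+1$.

\textup{(ii)} Let $d\geq2$ and $s>1$. There is a real vector field $b\in G^s(\R;\R^d)$ such that the equation
\[
\partial_tu+v\cdot\nabla_xu+b(v_1)\cdot\nabla_vu-\Delta_vu=0\quad\text{in }\ \R\times\R^d\times\{|v|<1\}
\]
has a solution which does not belong to $G^\sigma$ for any $\sigma<3-1/s$.
\end{theorem}

\begin{remark}
By these two theorems, an operator \eqref{Kol} with analytic coefficients is $G^\sigma$-hypoelliptic if and only if $\sigma\geq m+1$. The solutions of $Pu=0$ are then analytic in $v$ and Gevrey of order $j+1$ in $x^j$. The exponent suggested by the subelliptic estimate is $2m+1$.
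\end{remark}

\begin{remark}
For $m=1$ one may always take $\sigma_0=s$ and $\sigma_1=\sigma_*=\max\{s,3-1/s\}$, so no regularity is lost in the velocity. Theorem \ref{thm:main} extends to the transport $\partial_t+A(t,x,v)\cdot\nabla_x$ with $A\in G^s$ and $\nabla_vA$ invertible, by taking $A$ as the new velocity. We do not claim that \eqref{adm} is optimal when both $m\geq2$ and $s>1$, and we do not treat nonlinear equations.
\end{remark}

The proof of Theorem \ref{thm:reg} follows the scheme of \cite{CLX}. We apply time-dependent operators which vanish initially and commute with $T$ up to velocity derivatives, expand by a Leibniz formula, and perform an energy estimate. To make this scheme local we change it in two ways. First, the operators are finite differences. They are bounded, so the errors due to cut-off functions are removed by an exponential weight. Second, we switch on $N$ such differences one after another, each during a time of order $N^{1/s-2}$. Only about $N^{1/s}$ of them are being switched on at any moment, which is as many as $G^s$ coefficients can tolerate. This is the origin of the term $1/s$.

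The remaining tools are borrowed. We use weights of Agmon type, Ehrenpreis cut-offs, and the controls of least energy that also appear in Bismut formulas \cite{GW}. Theorem \ref{thm:opt}(ii) combines exponentially accurate quasimodes, as in \cite{DSZ}, with the device of absorbing an error into the coefficients, familiar from counterexamples such as \cite{Pl}.

\medskip
\noindent{\bf Notations.} The letters $C$ and $c$ denote positive constants when they do not denote a coefficient. They never depend on the large integer $N$. We write $\iota:\R^{d_0}\to E$ for the inclusion of the first block and $\Lambda_\tau x=(x^0,\tau x^1,\dots,\tau^mx^m)$. For a curve $y(t)\in E$ we put
\[
S_yw(t,x)=w(t,x+y(t)),\qquad D_y=S_y-1 .
\]
Given two concentric balls, \emph{Ehrenpreis cut-offs} are functions $\chi_p\in C_0^\infty$, supported in the larger ball and equal to $1$ on the smaller one, with $|\partial^\alpha\chi_p|\leq(Cp)^{|\alpha|}$ for $|\alpha|\leq p$; see \cite[Theorem 1.4.2]{H90}.

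\section{Finite differences of smooth solutions}

The analogue of \eqref{CLXop} for the operator \eqref{Kol} is the Fourier multiplier with symbol
\begin{equation}\label{M}
\xi\cdot M_\tau\xi=\int_0^\tau|\iota^{\mathsf T}e^{rB^{\mathsf T}}\xi|^2\,dr,\qquad
M_\tau=\int_0^\tau e^{rB}\iota\iota^{\mathsf T}e^{rB^{\mathsf T}}dr .
\end{equation}
We use it to construct translations. A direct computation gives $[T,S_y]=(\dot y-By)\cdot\nabla S_y$, and hence
\begin{equation}\label{key}
[T,D_y]=g\cdot\nabla_vS_y\qquad\text{whenever}\qquad\dot y=By+\iota g .
\end{equation}
As in \cite{CLX}, the commutator contains only derivatives that the diffusion controls.

In this section and the next we assume the hypotheses of Theorem \ref{thm:reg}. We take $u\in C^\infty(\Omega)$ to be real and write $f=Pu$. Fix $(\bar t,\bar x)\in\Omega$, let $\Ob_r=\{|x-\bar x|<rR\}$, and choose $R>0$ so that $[\bar t-2R,\bar t+2R]\times\overline{\Ob_6}\subset\Omega$. Let $\kappa>0$ be a lower bound for $a$ on this set, and put $L=25$.

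\begin{theorem}\label{thm:key}
There are $\eps>0$ and $C$ with the following property. If $N$ is large, $|t_*-\bar t|\leq R$, and $\theta\in E$ satisfies
\begin{equation}\label{theta}
|\theta^j|\leq\eps N^{-\sigma_j},\qquad0\leq j\leq m,
\end{equation}
then
\begin{equation}\label{keyest}
\norm{D_\theta^qu(t_*)}_{L^2(\Ob_1)}\leq Ce^{3N/2}L^{-q},\qquad0\leq q\leq N .
\end{equation}
\end{theorem}

The proof rests on two propositions. In both, $0<\delta\leq1/8$ is a parameter, $n=\lceil\delta N^{1/s}\rceil$ and $t_0=t_*-2\delta/N$. Constants that depend on $\delta$ are denoted by $C_\delta$.

\begin{proposition}[Construction of the translations]\label{prop:curves}
If \eqref{theta} holds, there are Lipschitz curves $y_1,\dots,y_N$ on $[t_0,t_*]$ such that
\[
y_i(t_0)=0,\qquad y_i(t_*)=\theta,\qquad\dot y_i=By_i+\iota g_i .
\]
At each time, every index $i$ is of one of three kinds.
\begin{itemize}
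\item Dormant: $y_i=0$ and $g_i=0$.
\item Active: $|y_i|\leq C_\delta\eps/N$ and $|g_i|\leq C_\delta\eps N/n$. At most $n$ indices are active.
\item Finished: $y_i=e^{(t-t_*)B}\theta$, $g_i=0$, and $|y_i^j|\leq C\eps N^{-\sigma_j}$ for all $j$.
\end{itemize}
\end{proposition}

Write $S_i=S_{y_i}$ and $D_i=D_{y_i}$. For $I\subset\{1,\dots,N\}$ let $S_I$ and $D_I$ be the products of these commuting operators over $i\in I$.

\begin{proposition}[Commutator and source estimates]\label{prop:com}
If $\eps$ is small in terms of $\delta$, then on $[t_0,t_*]$ we have
\begin{equation}\label{gamma}
\gamma:=\sum_{J\neq\emptyset}(2L)^{|J|}\Big(\sup_{\Ob_5}|D_Ja|+\sup_{\Ob_5}|D_Jb|+\sup_{\Ob_5}|D_Jc|\Big)\leq C_\delta\eps
\end{equation}
and
\begin{equation}\label{source}
\sum_IL^{|I|}\sup_{\Ob_2}|D_If|\leq Ce^N .
\end{equation}
\end{proposition}

We prove the propositions in Section \ref{sec:com}, and first deduce the theorem from them.

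\begin{proof}[Proof of Theorem \ref{thm:key}]
Take $\chi\in C_0^\infty(\Ob_4)$ equal to $1$ on $\Ob_3$. Take $\psi\in C^\infty(E;[0,1])$ equal to $0$ on $\Ob_1$ and to $1$ outside $\Ob_2$. In this proof we use the weighted norm
\[
\norm w=\norm{e^{-4N\psi}w}_{L^2(E)} .
\]
The parameter $\delta$ is fixed at the end, independently of $\eps$. Since $\sigma_j\geq1$, all the curves satisfy $|y_i|\leq C_\delta\eps/N$. We may therefore take $\eps$ so small that
\begin{equation}\label{small}
\sum_i|y_i|\leq R,\qquad\norm{S_iw}\leq2\norm w,\qquad2L\sum_i|g_i|\leq N,\qquad\gamma\leq\min\{1,\kappa/2\}.
\end{equation}

Define
\[
w_I=L^{|I|}D_I(\chi u),\qquad\mathcal E(t)=\sum_I\norm{w_I}^2,\qquad\mathcal G(t)=\sum_I\norm{\nabla_vw_I}^2 .
\]
These functions are supported in $\Ob_5$. Iterating $D_i(hw)=hD_iw+(D_ih)S_iw$ gives the Leibniz formula
\begin{equation}\label{Leib}
D_I(hw)=\sum_{J\subset I}(D_Jh)\,S_JD_{I\setminus J}w .
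\end{equation}
By \eqref{key} and \eqref{Leib},
\begin{equation}\label{eqw}
Pw_I=\nabla_v\cdot G_I+H_I+F_I ,
\end{equation}
where $F_I=L^{|I|}D_IP(\chi u)$ and
\begin{align*}
G_I&=\sum_{\emptyset\neq J\subset I}L^{|J|}(D_Ja)\,S_J\nabla_vw_{I\setminus J},\\
H_I&=L\sum_{i\in I}g_i\cdot S_i\nabla_vw_{I\setminus\{i\}}
-\sum_{\emptyset\neq J\subset I}L^{|J|}\big((D_Jb)\cdot S_J\nabla_vw_{I\setminus J}+(D_Jc)\,S_Jw_{I\setminus J}\big).
\end{align*}

Identify subsets with points of $\{0,1\}^N\subset\mathbb Z^N$. The sums over $J$ are then convolutions, so Young's inequality and \eqref{small} yield
\[
\Big(\sum_I\norm{G_I}^2\Big)^{1/2}\leq\gamma\,\mathcal G^{1/2},\qquad
\Big(\sum_I\norm{H_I}^2\Big)^{1/2}\leq(N+1)\mathcal G^{1/2}+\mathcal E^{1/2}.
\]
On $\Ob_2$ we have $F_I=L^{|I|}D_If$, because the translations stay inside $\Ob_3$. Outside $\Ob_2$ the weight equals $e^{-4N}$, and $|F_I|\leq C(2L)^{|I|}$. Since $1+2L<e^4$, \eqref{source} gives
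\[
\sum_I\norm{F_I}\leq Ce^N+Ce^{-4N}(1+2L)^N\leq Ce^N .
\]

Multiply \eqref{eqw} by $e^{-8N\psi}w_I$, integrate by parts and sum over $I$. A derivative falling on the weight costs a factor $CN$, so
\[
\tfrac12\mathcal E'+\kappa\mathcal G\leq\gamma\mathcal G+CN\mathcal G^{1/2}\mathcal E^{1/2}+CN\mathcal E+Ce^N\mathcal E^{1/2}.
\]
Thus $\mathcal E'\leq C_1N^2\mathcal E+Ce^{2N}$, where $C_1$ does not depend on $\delta$ or $\eps$. We now fix $\delta\leq1/(2C_1)$, so that $C_1N^2(t_*-t_0)\leq N$.

At time $t_0$ every $w_I$ with $I\neq\emptyset$ vanishes, and so $\mathcal E(t_0)\leq C$. Gronwall's inequality gives $\mathcal E(t_*)\leq Ce^{3N}$. On $\Ob_1$ the weight equals $1$ and $w_I(t_*)=L^{|I|}D_\theta^{|I|}u(t_*)$. This proves \eqref{keyest}.
\end{proof}

\section{Estimates on translations and commutators}\label{sec:com}

\subsection{The time-average operator on a short interval}

\begin{lemma}\label{lem:control}
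For $0<\tau\leq1$ and $\vartheta\in E$ there is a solution of $\dot y=By+\iota g$ on $[0,\tau]$ with $y(0)=0$, $y(\tau)=\vartheta$, and
\[
|y|+\tau|g|\leq C|\Lambda_\tau^{-1}\vartheta| .
\]
\end{lemma}

\begin{proof}
We have $\iota^{\mathsf T}e^{rB^{\mathsf T}}\xi=\sum_j\frac{r^j}{j!}B_1^{\mathsf T}\cdots B_j^{\mathsf T}\xi^j$, and each $B_j^{\mathsf T}$ is injective. Hence the matrix $M_1$ in \eqref{M} is positive definite. The identity $e^{\tau rB}=\Lambda_\tau e^{rB}\Lambda_\tau^{-1}$ gives $M_\tau=\tau\Lambda_\tau M_1\Lambda_\tau$. Put
\[
g(r)=\iota^{\mathsf T}e^{(\tau-r)B^{\mathsf T}}M_\tau^{-1}\vartheta
=\tau^{-1}\iota^{\mathsf T}e^{(1-r/\tau)B^{\mathsf T}}M_1^{-1}\Lambda_\tau^{-1}\vartheta,
\qquad y(t)=\int_0^te^{(t-r)B}\iota g(r)\,dr .
\]
Then $y(\tau)=M_\tau M_\tau^{-1}\vartheta=\vartheta$. The bounds follow from the second expression for $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
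Let $\theta(t)=e^{(t-t_*)B}\theta$. By \eqref{adm}, $\sigma_j\leq\sigma_l+j-l$ for $l\leq j$. Hence on $[t_0,t_*]$,
\[
|\theta^j(t)|\leq C\sum_{l\leq j}N^{l-j}\eps N^{-\sigma_l}\leq C\eps N^{-\sigma_j}.
\]
Set
\[
\tau=n\delta N^{-2},\qquad t_i=t_0+(i-1)\delta N^{-2}.
\]
The intervals $[t_i,t_i+\tau)$ lie in $[t_0,t_*]$, and each time belongs to at most $n$ of them. We let $y_i=0$ before $t_i$ and $y_i=\theta(t)$ after $t_i+\tau$. In between we use Lemma \ref{lem:control} with $\vartheta=\theta(t_i+\tau)$.

Since $\tau\geq\delta^2N^{1/s-2}$, the first condition in \eqref{adm} gives
\[
|\Lambda_\tau^{-1}\vartheta|\leq C_\delta\eps\max_jN^{j(2-1/s)-\sigma_j}\leq C_\delta\eps/N .
\]
So an active index satisfies $|y_i|\leq C_\delta\eps/N$ and $|g_i|\leq C_\delta\eps/(N\tau)\leq C_\delta\eps N/n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:com}}

Take $\eps$ so small that $\sum_i|y_i|\leq R$. If $J$ contains a dormant index, then $D_J=0$. Suppose instead that $J$ consists of $l$ active and $p$ finished indices. For each coefficient $h\in G^s$, the mean value theorem and the inequality $\sigma_j\geq s$ give
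\[
\sup_{\Ob_5}|D_Jh|\leq C^{l+p+1}(l+p)!^s\prod_{i\in J}|y_i|
\leq C(C_\delta\eps)^{l+p}\,\frac{l!^s}{N^l}\,\frac{p!^s}{N^{sp}} .
\]
There are at most $\binom nl\binom Np$ such sets. Moreover,
\[
\binom nl\,l!^s\leq n^{sl}\leq(2^sN)^l,\qquad\binom Np\,p!^s\leq N^{sp}.
\]
Therefore $\gamma\leq C\sum_{l+p\geq1}(C_\delta\eps)^{l+p}$, which proves \eqref{gamma}.

For the source we bound each active difference trivially, by a factor $2$. For $p\leq N$, \eqref{aniso} and the bounds on the finished curves give $|(\theta(t)\cdot\nabla)^pf|\leq C(C\eps)^p$ on $\Ob_3$. Consequently
\[
\sum_IL^{|I|}\sup_{\Ob_2}|D_If|\leq C(1+2L)^n(1+CL\eps)^N .
\]
Here $(1+2L)^n\leq Ce^{N/2}$ because $n\leq N/8+1$, and the last factor is at most $e^{N/2}$ when $\eps$ is small. This proves \eqref{source}. \qed

\section{Gevrey regularity of distribution solutions}

By H\"ormander's theorem \cite{H67}, $Pu\in C^\infty$ implies $u\in C^\infty$. As $P$ is real, it suffices to consider smooth real solutions.

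\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:fourier}
Let $\Ob$ be a Euclidean ball, $\mathcal H$ a Hilbert space and $u\in L^2(\Ob;\mathcal H)$. Given exponents $\mu_i\geq1$, put $\rho(\xi)=\max_i|\xi_i|^{1/\mu_i}$. Suppose that for every large $N$ there is an extension $u_N$ of $u$ to the whole space such that
\[
\norm{u_N}_{L^2}\leq C_0,\qquad\norm{\widehat{u_N}}_{L^2(\rho\geq C_0N)}\leq C_0e^{-N}.
\]
Then $\norm{\partial^\alpha u}_{\mathcal H}\leq C^{|\alpha|+1}|\alpha|^{\mu\cdot\alpha}$ on the concentric ball $\frac12\Ob$.
\end{lemma}

\begin{proof}
Let $Q=\sum_i\mu_i$, so that the set $\{\rho\leq r\}$ has measure $Cr^Q$. Let $\chi_p$ be Ehrenpreis cut-offs for the balls $\frac12\Ob\subset\Ob$. They satisfy $|\widehat{\chi_p}(\xi)|\leq C(Cp)^p|\xi|^{-p}$.

Given $\xi$ with $\rho=\rho(\xi)$ large, take $N=\lfloor\rho/(2C_0)\rfloor$. Write $\widehat{\chi_pu}$ as a multiple of $\widehat{\chi_p}*\widehat{u_N}$. If $\rho(\xi')\leq C_0N$, then $|\xi-\xi'|\geq\rho/2$. Splitting the convolution accordingly, we get
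\[
\norm{\widehat{\chi_pu}(\xi)}_{\mathcal H}\leq C(Cp)^p\rho^{Q-p}+Ce^{-N}\leq C(Cp)^p\rho^{Q-p}.
\]
For bounded $\rho$ the left side is at most $C$. Since $|\xi^\alpha|\leq\rho^{\mu\cdot\alpha}$, Fourier inversion with $p=\lceil\mu\cdot\alpha+2Q\rceil+1$ gives the result.
\end{proof}

\begin{lemma}\label{lem:par}
Let the coefficients of \eqref{Kol} be in $G^s$, let $s\leq\sigma_j\leq\sigma_*$ for all $j$, and let $\sigma_*\geq2$. Let $\mathcal U$ consist of the variable $t$; if $\sigma_0=\sigma_*$, it may also contain the variables $v$. Suppose that $u$ is smooth and $f=Pu\in G^{\bs}$. If \eqref{aniso} holds in $L^2_{\rm loc}$ for all derivatives of $u$ that involve no variable of $\mathcal U$, then $u\in G^{\bs}$.
\end{lemma}

\begin{proof}
Fix $N\geq1$, a closed box $Q_0\subset\Omega$, and concentric boxes $Q_0\supset\dots\supset Q_{2N+1}=\frac12Q_0$ with equal gaps. Let $\norm\cdot_\nu$ be the norm of $L^2(Q_\nu)$, and put
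\[
[w]_\nu=\norm{\partial_tw}_\nu+\norm{\nabla_v^2w}_\nu+N\norm{\nabla_vw}_\nu+N^2\norm w_\nu .
\]
The operator $P_0=P-Bx\cdot\nabla$ is parabolic in $(t,v)$, with the other variables as parameters. The standard interior $L^2$ estimate gives
\begin{equation}\label{int}
[w]_{\nu+1}\leq C\big(\norm{P_0w}_\nu+N^2\norm w_\nu\big).
\end{equation}

Let $\ell(\beta)$ be the number of derivatives in $\partial^\beta$ taken in the variables of $\mathcal U$. For large constants $A$ and $K$, set
\[
\nu(\beta)=|\beta|+\ell(\beta),\qquad W_\beta=K^{\ell(\beta)}A^{|\beta|}N^{\bs\cdot\beta}.
\]
By hypothesis there is $C_0$ such that, for $|\beta|\leq N+1$, we have $\norm{\partial^\beta f}_0\leq C_0W_\beta$, and also $\norm{\partial^\beta u}_0\leq C_0W_\beta$ when $\ell(\beta)=0$. With $H=C_0KAN^{\sigma_*}$, we claim that
\begin{equation}\label{claim}
[\partial^\beta u]_{\nu(\beta)+1}\leq HW_\beta\qquad\text{for }|\beta|\leq N .
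\end{equation}

We argue by induction on $\nu=\nu(\beta)$. First observe that
\[
\norm{\partial^{\beta'}u}_\nu\leq C_0W_{\beta'}\qquad\text{if }|\beta'|\leq N+1\text{ and }\nu(\beta')\leq\nu+1 .
\]
When $\ell(\beta')=0$ this is the hypothesis. Otherwise remove one derivative in a variable of $\mathcal U$ and apply \eqref{claim} to the remaining multi-index.

The function $\partial^\beta(Bx\cdot\nabla u)$ is a sum of such derivatives. In each term, one derivative in some $x^j$ with $j\geq1$ is added to $\beta$, and either the coefficient is bounded, or it is $O(N)$ and one derivative in $x^{j-1}$ is removed. Hence
\[
\norm{\partial^\beta f}_\nu+\norm{\partial^\beta(Bx\cdot\nabla u)}_\nu+N^2\norm{\partial^\beta u}_\nu
\leq CC_0AN^{\sigma_*}W_\beta=CK^{-1}HW_\beta .
\]
Next, each coefficient $h$ of $P_0$ satisfies $\binom\beta\alpha|\partial^\alpha h|\leq C^{|\alpha|+1}N^{s|\alpha|}\leq C^{|\alpha|+1}N^{\bs\cdot\alpha}$. The induction hypothesis therefore gives
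\[
\norm{[\partial^\beta,P_0]u}_\nu\leq CHW_\beta\sum_{\alpha\neq0}(C/A)^{|\alpha|}\leq CA^{-1}HW_\beta .
\]
Insert these bounds in \eqref{int} with $w=\partial^\beta u$. This proves \eqref{claim} once $A$ and $K$ are large, independently of $N$. Taking $N=|\beta|$ and using the Sobolev embedding, we obtain \eqref{aniso}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

Let $\chi_N$ be Ehrenpreis cut-offs for the balls $\Ob_{1/4}\subset\Ob_{1/2}$, and let $\theta$ satisfy \eqref{theta}. After decreasing $\eps$, we have $N|\theta|\leq R/4$ and $|D_\theta^l\chi_N|\leq(CN|\theta|)^l\leq L^{-l}$ for $l\leq N$. Put $u_N=\chi_Nu(t_*)$. By \eqref{Leib} and \eqref{keyest},
\[
\norm{D_\theta^Nu_N}_{L^2}\leq Ce^{3N/2}(2/L)^N\leq Ce^{-N}.
\]
By Plancherel's theorem, this says that
\[
\int\Big|2\sin\frac{\theta\cdot\xi}2\Big|^{2N}|\widehat{u_N}(\xi)|^2\,d\xi\leq Ce^{-2N}.
\]

Take $\theta=re_i$, where $e_i$ is a coordinate vector of the $j$-th block, and average over $0\leq r\leq\eps N^{-\sigma_j}$. If $|\xi_i|\geq2\pi\eps^{-1}N^{\sigma_j}$, then $|2\sin(r\xi_i/2)|\geq1$ on at least one third of this interval. Therefore
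\[
\norm{\widehat{u_N}}_{L^2(|\xi_i|\geq2\pi\eps^{-1}N^{\sigma_j})}\leq Ce^{-N}.
\]
Lemma \ref{lem:fourier} now gives \eqref{aniso} near $\bar x$ for all derivatives in $x$, uniformly in $t_*$. Since $\sigma_*\geq\sigma_1\geq2$, Lemma \ref{lem:par} with $\mathcal U=\{t\}$ completes the proof. \qed

\subsection{The one-dimensional case}

When $d=1$, the symbol of the transport vanishes at no more than one velocity for each nonzero frequency. We can then localize in $v$ with a weight that is constant near this velocity.

\begin{proposition}\label{prop:1d}
If $d=1$ and $\sigma\geq2$, every operator \eqref{FP} with $G^\sigma$ coefficients is $G^\sigma$-hypoelliptic.
\end{proposition}

\begin{proof}
{\bf (i) The weight.} After a Galilean change of variables we work near the origin. Write $z=(t,x)$, let $\zeta=(\omega,\xi)$ be the dual variable, and put $p=\omega+v\xi$. Fix a small $R<1/4$. We modify the coefficients outside $\{|z|,|v|\leq4R\}$ so that they are $G^\sigma$ and constant outside a compact set, with $a\geq\kappa>0$.

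Choose $G^\sigma$ functions $\chi=\chi_1(z)\chi_2(v)$ and $\psi(z)$ with values in $[0,1]$. The function $\chi$ is supported in $\{|z|,|v|\leq4R\}$, and each factor equals $1$ on the ball of radius $3R$. The function $\psi$ vanishes for $|z|\leq R$ and equals $1$ for $|z|\geq2R$.

There is a smooth $\beta:\R\times\mathbb S^1\to[0,1]$, equal to $1$ for $|v|\leq R$ and to $0$ for $|v|\geq3R$, such that $|e_1+ve_2|\geq c_1>0$ on the support of $\partial_v\beta(v,e)$. Indeed, for each $e$ choose a cut-off in $v$ that is constant near the root of $e_1+ve_2$, if there is one, and patch these by a partition of unity on $\mathbb S^1$. Let $\Theta$ be smooth and increase from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. For small $\eps$, set
\[
k=(N/\eps)^\sigma,\qquad\phi(v,\zeta)=2N\,\Theta(|\zeta|/k)\,\beta(v,\zeta/|\zeta|).
\]
Then
\[
|\phi(v,\zeta)-\phi(v,\zeta')|\leq CN\min\{1,|\zeta-\zeta'|/k\}\leq C\eps|\zeta-\zeta'|^{1/\sigma}.
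\]
We regard $e^\phi$ and $\phi_v=\partial_v\phi$ as Fourier multipliers in $z$. Let $h\in G^\sigma$ be constant outside a compact set in $z$, uniformly in $v$. Apart from that constant, its Fourier transform in $z$ is $O(e^{-c|\zeta|^{1/\sigma}})$. By Young's inequality, the operator $\tilde h=e^\phi he^{-\phi}$ satisfies
\begin{equation}\label{conj}
\norm{\tilde h-h}_{L^2\to L^2}\leq C\eps .
\end{equation}

{\bf (ii) The equation.} Let $f=Pu\in G^\sigma$, $w=e^{-2N\psi}\chi u$ and $W=e^\phi w$. Then
\[
Pw+2N(T\psi)w=F:=e^{-2N\psi}\big(\chi f+[P,\chi]u\big).
\]
We have $\norm{e^\phi F}\leq Ce^N$, where all norms are now those of $L^2(\R^3)$. Indeed, $[P,\chi]u$ is the sum of a term supported in $\{|v|\geq3R\}$, where $\phi=0$, and a term supported where $\psi=1$. For the remaining term, $g(r)=e^\phi e^{-r\psi}\chi f$ solves $g'=-\tilde\psi g$. Since $\psi\geq0$, \eqref{conj} gives $\norm{g(2N)}\leq e^{C\eps N}\norm{e^\phi\chi f}\leq Ce^N$.

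Conjugating the equation by $e^\phi$, we find $TW=\partial_vG_1+G_0$, where
\begin{align*}
G_1&=\tilde a(\partial_v-\phi_v)W,\\
G_0&=-\phi_vG_1-\tilde b(\partial_v-\phi_v)W-\big(\tilde c+2N\widetilde{T\psi}\big)W+e^\phi F .
\end{align*}

{\bf (iii) The estimate.} Put $\mathcal R=\norm{\phi_vW}^2+N\norm W^2+\norm{e^\phi F}^2$. Pair the equation with $W$ and take the real part. By \eqref{conj}, this gives $\norm{\partial_vW}^2\leq C\mathcal R$. Next pair it with $\mu W$, where $\mu$ is the multiplier
\[
\mu=\max\big\{-1,\min\{1,k^{1/3}p/|\zeta|\}\big\},\qquad|\partial_v\mu|\leq k^{1/3}.
\]
With the unitary Fourier transform in $z$, we obtain
\begin{equation}\label{imag}
\mathcal J:=\int p\mu\,|\widehat W|^2\,d\zeta\,dv\leq C\mathcal R+C\mathcal R^{1/2}k^{1/3}\norm W .
\end{equation}

Let $N$ be large. On the support of $\phi_v$ we have $p\mu\geq c_1k$ and $\phi_v^2\leq CN^2\leq C\eps^2k$. Hence $\norm{\phi_vW}^2\leq C\eps^2\mathcal J$.

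For $|\zeta|\geq k$ and $|v|\leq1$, we have $p\mu\geq k^{2/3}$ except when $v$ lies in an interval of length $Ck^{-1/3}$. On that interval we use Poincar\'e's inequality in $v$. For $|\zeta|\leq k$ we have $\widehat W=\widehat w$. Thus
\[
k^{2/3}\norm W^2\leq C\mathcal J+C\norm{\partial_vW}^2+k^{2/3}\norm w^2 .
\]
Combining this with \eqref{imag}, we see that $\mathcal I=\mathcal J+k^{2/3}\norm W^2$ satisfies
\[
\mathcal I\leq C\mathcal R+Ck^{2/3}\norm w^2
\leq C(\eps^2+Nk^{-2/3})\,\mathcal I+C\norm{e^\phi F}^2+Ck^{2/3}\norm w^2 .
\]
Since $k^{2/3}\geq N^{4/3}$, the first term is absorbed for small $\eps$ and large $N$. It follows that $\norm W\leq Ce^N$.

Finally, $\phi=2N$ on $\{|\zeta|\geq2k,\ |v|\leq R\}$, so the $L^2$ norm of $\widehat w$ on this set is at most $Ce^{-N}$. Also $w=u$ for $|z|,|v|\leq R$. Lemma \ref{lem:fourier} with $\mathcal H=L^2(|v|<R)$ gives the $G^\sigma$ bounds for the derivatives in $x$. We conclude by Lemma \ref{lem:par} with $\mathcal U=\{t,v\}$.
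\end{proof}

\section{Optimality of the exponents}

\subsection{Proof of Theorem \ref{thm:opt}(i)}

We use the Gaussian bounds for Kolmogorov operators, in the following form \cite{DFP,LPP}. Suppose that the coefficients of \eqref{Kol} are smooth on $\R\times E$, constant outside a compact set, and that $a\geq\kappa>0$. Then $P$ has a fundamental solution $\Gamma$ with pole $(0,\bar x)$, and for $0<t\leq1$,
\begin{equation}\label{Gauss}
C^{-1}t^{-Q/2}e^{-CY^2/t}\leq\Gamma(t,x)\leq Ct^{-Q/2}e^{-Y^2/(Ct)},\qquad Y=|\Lambda_t^{-1}(x-e^{tB}\bar x)| ,
\end{equation}
where $Q=\sum_j(2j+1)d_j$. Extended by zero to $t\leq0$, it solves $P\Gamma=0$ away from the pole.

After a translation in time and a modification of the coefficients outside a small ball, we may apply this with $(0,\bar x)\in\Omega$. Fix a small $v_0\neq0$, and suppose that $\Gamma\in G^\sigma$ near $(0,\bar x+\iota v_0)$ for some $\sigma<m+1$. Let $e$ be a unit vector of the last block. For small $t>0$ and a large constant $A$, set
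\[
g(r)=\Gamma(t,e^{tB}\bar x+\iota v_0+re),\qquad r_0=At^m,\qquad N=\lceil1/t\rceil .
\]
Interpolate $g$ at the nodes $r_0(1+l/N)$, $0\leq l<N$. The absolute values at $0$ of the Lagrange polynomials sum to at most $(4N)^{N-1}/(N-1)!\leq(4e)^N$. Therefore
\[
g(0)\leq(4e)^N\max_{[r_0,2r_0]}g+\frac{(2r_0)^N}{N!}\max_{[0,2r_0]}|g^{(N)}| .
\]
By \eqref{Gauss} and the Gevrey bound,
\[
e^{-C/t}\leq C(4e)^Nt^{-Q/2}e^{-A^2/(Ct)}+C\big(CAt^{m+1-\sigma}\big)^N ,
\]
with $C$ independent of $A$. If $A$ is large, this is false as $t\to0$. \qed

\subsection{Proof of Theorem \ref{thm:opt}(ii)}

We first show that a perturbation which is very small in $G^s$ turns a quasimode of the complex Airy operator into an exact solution.

\begin{lemma}\label{lem:Airy}
Fix $\beta\in(1/s,1)$. For large $\lambda$ put $k=\lambda^{3-\beta}$ and $\ell=\lambda^{\beta-1}$. There are real functions $b_1,b_2$ supported in $[-\ell,\ell]$, and a solution $\phi$ on $\R$ of
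\begin{equation}\label{ode}
-\phi''+(iky-\lambda^2)\phi+b_1\phi'+\lambda b_2\phi=0 ,
\end{equation}
with the following properties as $\lambda\to\infty$.
\begin{enumerate}
\item[\textup{(a)}] $\sup_{j,y}\,j!^{-s}\big(|b_1^{(j)}(y)|+|b_2^{(j)}(y)|\big)\to0$.
\item[\textup{(b)}] $\norm\phi_{L^2(-\ell,\ell)}\geq1$.
\item[\textup{(c)}] For each $\eta>0$, we have $|\phi|+|\phi'|\leq e^{-c_\eta\sqrt k}$ on $\{\eta\leq|y|\leq1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lambda^\beta$, so that $\lambda=h/\ell$ and $k=\lambda^2/\ell$. Put $r=y/\ell$, $w=h^{2/3}(1-ir)$ and $\jmath=e^{2\pi i/3}$. The functions
\[
A_0=\Ai(w),\qquad A_+=\jmath\Ai(\jmath w),\qquad A_-=-\jmath^2\Ai(\jmath^2w)
\]
solve $A''=h^2(ir-1)A$ in the variable $r$. The connection formula for Airy functions gives $A_-=A_++A_0$.

We use the expansion $\Ai(w)\sim(2\sqrt\pi)^{-1}w^{-1/4}e^{-\frac23w^{3/2}}$ and its differentiated form, valid in closed subsectors of $|\arg w|<\pi$ \cite{Ol}. It shows that
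\begin{equation}\label{asy}
|A_\pm|\asymp|w|^{-1/4}\exp\big(\tfrac23h\Re(1-ir)^{3/2}\big)
\end{equation}
for real $r$ with $\pm r\geq0$, and also for complex $r$ near $0$. For a small fixed $\delta>0$ and large $h$, the functions $\varrho=A_0/A_+$ and $p=A_+'/(hA_+)$ are thus holomorphic on the disc $|r|\leq2\delta$, and there
\[
|\varrho|\leq e^{-h},\qquad|p+i|\leq\tfrac14,\qquad|A_+|\geq e^{h/2}.
\]

Since $\beta s>1$, we can choose $s'\in(1,s)$ with $\beta(1+s-s')>1$. Let $\vartheta\in G^{s'}(\R)$ equal $1$ for $r\leq-\delta/2$ and $0$ for $r\geq\delta/2$. Define
\[
\Phi=A_++\vartheta A_0,\qquad\phi(y)=\Phi(y/\ell).
\]
Then $\Phi=A_-$ for $r\leq-\delta/2$ and $\Phi=A_+$ for $r\geq\delta/2$. Property (b) is immediate. Property (c) follows from \eqref{asy} and its differentiated form, because $\Re(1-ir)^{3/2}\leq C-c|r|^{3/2}$ on the real axis and $h\ell^{-3/2}=\sqrt k\gg h$.

On $[-\delta,\delta]$ we have $\Phi''=\big(h^2(ir-1)+g\big)\Phi$ and $\Phi'=hq\Phi$, where
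\[
g=\frac{\vartheta''\varrho+2\vartheta'(\varrho'+hp\varrho)}{1+\vartheta\varrho},\qquad
q=p+\frac{(\vartheta\varrho)'}{h(1+\vartheta\varrho)} .
\]
Equation \eqref{ode} is therefore equivalent to $b_1q+b_2=g/(h\ell)$. It has the real solution
\[
b_1=\frac{\Im g}{h\ell\,\Im q},\qquad b_2=\frac{\Re g}{h\ell}-b_1\Re q .
\]
These functions vanish for $\delta/2\leq|r|\leq\delta$, and we extend them by zero.

To estimate them we use the Banach algebra norm
\[
\norm F_{\mathcal A}=\sum_{j\geq0}\frac{\nu^j}{j!^{s'}}\sup_{[-\delta,\delta]}|\partial_r^jF| ,
\]
where $\nu\leq\delta/2$ is so small that $\vartheta,\vartheta',\vartheta''$ have finite norm. Cauchy's estimates give $\norm\varrho_{\mathcal A}+\norm{\varrho'}_{\mathcal A}\leq Ce^{-h}$ and $\norm{p+i}_{\mathcal A}\leq1/2$. Hence, for large $h$,
\[
\norm g_{\mathcal A}\leq Che^{-h},\qquad\norm{q+i}_{\mathcal A}\leq\tfrac34,\qquad
\norm{b_1}_{\mathcal A}+\norm{b_2}_{\mathcal A}\leq C\ell^{-1}e^{-h}.
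\]
Returning to the variable $y$, we obtain for $i=1,2$
\[
j!^{-s}|\partial_y^jb_i|\leq C\ell^{-1}e^{-h}(\nu\ell)^{-j}j!^{s'-s}
\leq C\ell^{-1}\exp\big(-h+C\ell^{-1/(s-s')}\big).
\]
By the choice of $s'$, we have $\ell^{-1/(s-s')}=o(h)$. This proves (a).
\end{proof}

Now let $c_n=2^{-n-2}$ and $J_n=(\frac34c_n,\frac54c_n)$ for $n\geq1$. These are disjoint subintervals of $(0,1/4)$. Choose $\chi_n\in C_0^\infty(J_n)$ equal to $1$ near $c_n$, and choose $\beta_n\in(1/s,1)$ decreasing to $1/s$.

Apply Lemma \ref{lem:Airy} with $y=v_1-c_n$, $\beta=\beta_n$, and a large $\lambda_n\geq n$ such that the numbers $k_n=\lambda_n^{3-\beta_n}$ are distinct integers. We obtain a function $\phi_n(v_1)$ and a vector field $b^n=(b_1,b_2,0,\dots,0)$. For $\lambda_n$ large enough, $\chi_n=1$ on $|v_1-c_n|\leq\ell_n$, and $|\partial^jb^n|\leq2^{-n-1}j!^s$ for all $j$. Thus $b=\sum_nb^n$ belongs to $G^s$, and $|b|\leq1/2$.

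Let $\mathcal B=\{|v|<1\}$, and set
\[
\mathcal L_n=-\Delta_v+b\cdot\nabla_v+ik_n(v_1-c_n),\qquad
\varphi_n=e^{\lambda_nv_2}\frac{\chi_n\phi_n}{\norm{\chi_n\phi_n}_{L^2(\R)}} .
\]
Then $\norm{\varphi_n}_{L^2(\mathcal B)}\leq Ce^{\lambda_n}$ and $\norm{\varphi_n}_{L^2(\frac12\mathcal B)}\geq c>0$. By \eqref{ode}, the only terms left in $\mathcal L_n\varphi_n$ contain a derivative of $\chi_n$. Since $\sqrt{k_n}\gg\lambda_n$, properties (b) and (c) allow us to require also that $\norm{\mathcal L_n\varphi_n}_{L^2(\mathcal B)}\leq2^{-n}$.

For $r\in H_0^1(\mathcal B)$ we have $\norm r\leq\norm{\nabla r}$, and hence $\Re(\mathcal L_nr,r)\geq\frac12\norm{\nabla r}^2$. The Lax--Milgram theorem gives $r_n\in H_0^1(\mathcal B)$ with $\mathcal L_nr_n=\mathcal L_n\varphi_n$ and $\norm{r_n}\leq2^{1-n}$. The series
\[
u=\sum_ne^{-2\lambda_n}e^{ik_n(x_1-c_nt)}\big(\varphi_n(v)-r_n(v)\big)
\]
converges in $L^2_{\rm loc}$ and solves the equation of Theorem \ref{thm:opt}(ii).

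The function $u$ is $2\pi$-periodic in $x_1$. For large $n$, its Fourier coefficient of index $k_n$ has norm at least $ce^{-2\lambda_n}$ in $L^2(\frac12\mathcal B)$. If $u$ belonged to $G^\sigma$, this norm would be at most $C\exp(-ck_n^{1/\sigma})$. For $\sigma<3-1/s$ this is impossible, since
\[
k_n^{1/\sigma}/\lambda_n=\lambda_n^{(3-\beta_n)/\sigma-1}\to\infty .\qed
\]

\begin{proof}[Completing the proof of Theorem \ref{thm:main}]
The regularity assertion is Theorem \ref{thm:reg} with $m=1$ when $d\geq2$, and Proposition \ref{prop:1d} when $d=1$. For the optimality there are three cases.

If $\sigma(s,d)=2$, we apply Theorem \ref{thm:opt}(i). If $d\geq2$ and $\sigma(s,d)=3-1/s>2$, we apply Theorem \ref{thm:opt}(ii). In the remaining case $\sigma(s,d)=s>2$. Let $g(t)=1+\exp(-t^{-1/(s-1)})$ for $t>0$ and $g(t)=1$ for $t\leq0$. This function belongs to $G^s$ and to no smaller Gevrey class. It is annihilated by the operator \eqref{FP} with $a=I$, $b=0$ and $c=-g'/g\in G^s$.

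Finally, for $s\geq1$ the inequality $s\geq3-1/s$ is equivalent to $s\geq(3+\sqrt5)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} P. Albano, A. Bove, M. Mughetti, Analytic hypoellipticity for sums of squares and the Treves conjecture, J. Funct. Anal. 274 (2018), 2725--2753.

\bibitem{BG} M. S. Baouendi, C. Goulaouic, Nonanalytic-hypoellipticity for some degenerate elliptic operators, Bull. Amer. Math. Soc. 78 (1972), 483--486.

\bibitem{BT} A. Bove, D. Tartakoff, Optimal non-isotropic Gevrey exponents for sums of squares of vector fields, Comm. Partial Differential Equations 22 (1997), 1263--1282.

\bibitem{CLX} H. Cao, W.-X. Li, C.-J. Xu, Analytic smoothing effect of the spatially inhomogeneous Landau equations for hard potentials, arXiv preprint (2022); J. Math. Pures Appl. 176 (2023).

\bibitem{ChLX1} H. Chen, W.-X. Li, C.-J. Xu, Gevrey hypoellipticity for linear and non-linear Fokker--Planck equations, J. Differential Equations 246 (2009), 320--339.

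\bibitem{ChLX2} H. Chen, W.-X. Li, C.-J. Xu, Gevrey hypoellipticity for a class of kinetic equations, Comm. Partial Differential Equations 36 (2011), 693--728.

\bibitem{JLC} J.-L. Chen, W.-X. Li, C.-J. Xu, Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire.

\bibitem{Ch} M. Christ, Intermediate optimal Gevrey exponents occur, Comm. Partial Differential Equations 22 (1997), 359--379.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand, M. Zworski, Pseudospectra of semiclassical (pseudo-)differential operators, Comm. Pure Appl. Math. 57 (2004), 384--415.

\bibitem{DZ} M. Derridj, C. Zuily, Sur la r\'egularit\'e Gevrey des op\'erateurs de H\"ormander, J. Math. Pures Appl. 52 (1973), 309--336.

\bibitem{DFP} M. Di Francesco, S. Polidoro, Schauder estimates, Harnack inequality and Gaussian lower bound for Kolmogorov-type operators in non-divergence form, Adv. Differential Equations 11 (2006), 1261--1320.

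\bibitem{Du} M. Durand, R\'egularit\'e Gevrey d'une classe d'op\'erateurs hypo-elliptiques, J. Math. Pures Appl. 57 (1978), 323--360.

\bibitem{GW} A. Guillin, F.-Y. Wang, Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality, J. Differential Equations 253 (2012), 20--40.

\bibitem{HJL} L.-B. He, J. Ji, W.-X. Li, On the Boltzmann equation with soft potentials: existence, uniqueness and smoothing effect of mild solutions, arXiv:2410.13205.

\bibitem{H67} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.

\bibitem{H90} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.

\bibitem{LP} E. Lanconelli, S. Polidoro, On a class of hypoelliptic evolution operators, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994), 29--63.

\bibitem{LLW} W.-X. Li, L. Liu, H. Wang, On the radius of analyticity and Gevrey regularity for the Boltzmann equation, arXiv:2601.13560.

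\bibitem{LMM} A. Loher, C. Mooney, C. Mouhot, D\"oblin--Fourier cancellation and kinetic Aleksandrov estimates, arXiv:2610.03083.

\bibitem{LPP} G. Lucertini, S. Pagliarani, A. Pascucci, Optimal regularity for degenerate Kolmogorov equations in non-divergence form with rough-in-time coefficients, J. Evol. Equ. 23 (2023).

\bibitem{MX} Y. Morimoto, C.-J. Xu, Ultra-analytic effect of Cauchy problem for a class of kinetic equations, J. Differential Equations 247 (2009), 596--617.

\bibitem{Ol} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.

\bibitem{Pl} A. Pli\'s, A smooth linear elliptic differential equation without any solution in a sphere, Comm. Pure Appl. Math. 14 (1961), 599--617.

\end{thebibliography}

\end{document}
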